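# The Janin–Walukiewicz Theorem Fails for Probabilistic μ-Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Benthem's theorem has a probabilistic counterpart, in which the modality takes expected truth values and bisimulation invariance means non-expansiveness with respect to behavioural distance. We show that its extension to fixpoints, the Janin–Walukiewicz theorem, does not carry over. We give an invariant formula with one fixpoint and one set quantifier whose uniform distance from every formula of every probabilistic μ-calculus is at least $1/8$. This holds already on finite Markov chains, and for calculi with arbitrary connectives and arbitrary continuous modalities. The construction also refutes uniform interpolation, even in approximate form. Without recursion, in contrast, every invariant formula of full second-order logic can be approximated in the basic modal logic.

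## 1 Introduction

Many properties of a random process concern its entire future, such as the probability of reaching a goal or the best reward obtainable by stopping at the right moment. They are expressed by adding fixpoints to the fuzzy modality $\mathsf P$ (*probably*), which averages a truth value over successors. The resulting probabilistic μ-calculus [Huth and Kwiatkowska, 1997; McIver and Morgan, 2007] has been enriched with products [Mio, 2012], Łukasiewicz connectives [Mio and Simpson, 2013] and thresholds [Castro et al., 2015]. One would like to know which of these calculi, if any, is expressively complete.

For nondeterministic systems, Janin and Walukiewicz [1996] answer this question: the modal μ-calculus is the bisimulation-invariant fragment of monadic second-order logic. Mio and Simpson [2013] list this among the reasons for the central role of that calculus, and ask how far quantitative calculi can play the same role for probabilistic systems. The fixpoint-free case is encouraging. Wild et al. [2019] prove that every invariant formula of probabilistic fuzzy first-order logic $\mathsf{FO}(\mathsf P)$ is a uniform limit of concepts of the description logic $\mathcal{ALC}(\mathsf P)$, in analogy to van Benthem's theorem [1976].

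We show that *this correspondence does not extend to fixpoints, and that adding connectives or continuous modalities cannot repair it*. We construct an invariant formula

$$\Phi=\nu V.\,\exists X.\,\vartheta$$

with $\vartheta$ first-order, which no probabilistic μ-calculus approximates (Theorem 3.4). The formula belongs to every extension of $\mathsf{FO}(\mathsf P)$ that is closed under set quantification and fixpoints. Over trees, the quantifier can be moved to the front, so closure under fixpoints is not needed there.

Two further results complete the picture. A concept with a single fixpoint has no uniform interpolant in any of these calculi (Theorem 7.2). And if recursion is left out, second-order quantifiers add nothing invariant to $\mathcal{ALC}(\mathsf P)$ (Theorem 8.1). Second-order logic is therefore too weak to match the μ-calculus without recursion, and too strong with it.

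The obstruction is one of dimension. A μ-calculus formula passes only finitely many real numbers from the successors of a state to the state itself. One unfolding of $\Phi$ solves a knapsack problem whose budget is revealed one step before its items. Preparing for all budgets requires unboundedly many numbers, so by the Borsuk–Ulam theorem the formula confuses two item lists with very different optima. The effect on $\Phi$ is tiny, but the fixpoint accumulates it.

Routine proofs are in the appendix.

**Related Work.** The closest earlier results are the theorem of Wild et al. [2019] and its coalgebraic generalization [Wild and Schröder, 2021], neither of which covers fixpoints. Enqvist et al. [2017] prove two-valued Janin–Walukiewicz theorems for several system types, allowing a rich supply of modalities; our notion of calculus follows this liberal coalgebraic view. Uniform interpolation holds for the classical μ-calculus [D'Agostino and Hollenberg, 2000] and for non-expansive fuzzy modal logic [Gebhart et al., 2026].

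Our proof borrows three ideas. The Borsuk–Ulam theorem has been used to bound the dimension of continuous aggregation in neural networks [Corso et al., 2020; Wagstaff et al., 2022]. Amplifying a comparison of tiny probabilities by repetition goes back to Freivalds [1981]. Reducing two objectives to their weighted sums is standard for Markov decision processes (e.g. [Etessami et al., 2008]).

## 2 Probabilistic Fixpoint Logics

We use the setting of Wild et al. [2019], with one role and finitely many atomic concepts. A *model* $\mathcal I$ has a set $\Delta^{\mathcal I}$ of states, a map $\Delta^{\mathcal I}\to[0,1]$ for each atomic concept, and for each state $a$ a successor distribution $r_a$. Here $r_a$ is either a discrete probability distribution or zero; in the latter case $a$ is *blocking*. A *Markov chain* is a model without blocking states. A *tree* is a model in which every state has at most one predecessor.

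Concepts of $\mathcal{ALC}(\mathsf P)$ are given by

$$C,D::=q\mid A\mid C\ominus q\mid\neg C\mid C\sqcap D\mid \mathsf PC\qquad(q\in\mathbb Q\cap[0,1]).$$

We interpret $C\ominus q$ as $\max(C-q,0)$, $\neg C$ as $1-C$, $\sqcap$ as minimum and its dual $\sqcup$ as maximum. These are the *Zadeh connectives*. For the modality,

$$(\mathsf Pf)(a)=\textstyle\sum_b r_a(b)f(b).$$

The *rank* of a concept is the nesting depth of $\mathsf P$ and atomic concepts. Adding least and greatest fixpoints $\mu Z.C$ and $\nu Z.C$, with $Z$ positive in $C$, gives $\mu\mathcal{ALC}(\mathsf P)$. Our lower bound holds for a much wider class of logics.

**Definition 2.1.** A *connective* is any function $[0,1]^l\to[0,1]$. A *modality* $\heartsuit$ assigns a number in $[0,1]$ to every discrete distribution on $[0,1]^l$ and to the zero distribution. The value of $\heartsuit(C_1,\dots,C_l)$ at $a$ is $\heartsuit$ applied to the image of $r_a$ under $(C_1,\dots,C_l)$.

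The modality is *continuous* if, for all fixed $u_1,\dots,u_s\in[0,1]^l$, its value on $\sum_i m_i\delta_{u_i}$ is continuous in the strictly positive probability vector $(m_1,\dots,m_s)$.

A *probabilistic μ-calculus* is a logic built from atomic concepts, variables, any set of connectives and any set of continuous modalities. Fixpoints $\mu Z.C$ and $\nu Z.C$ may be formed whenever $C$ is monotone in $Z$ on all models.

Connectives need not be continuous, so a threshold operator is a connective applied to $\mathsf P$. Expectation, Sugeno integrals and suprema over the support are all continuous modalities. On Markov chains, the definition covers all the probabilistic calculi mentioned in the introduction. It also covers PCTL, which embeds into the Łukasiewicz μ-calculus [Mio and Simpson, 2013].

A *bounded morphism* is a map $f$ between models that preserves atomic concepts and maps $r_a$ to $r_{f(a)}$. Examples are the inclusion of a successor-closed set of states and the projection from the unravelling of a model.

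**Lemma 2.2.** *Formulae of probabilistic μ-calculi keep their values along bounded morphisms, with valuations of free variables pulled back.*

The logic $\mathsf{FO}(\mathsf P)$ has atoms $q$, $A(x)$ and $x=y$, the Zadeh connectives, and the quantifier $\exists x$, read as a supremum. It also has formulae $x\mathsf P\lceil y:\phi\rceil$, denoting the expectation of $\phi$ with $y$ drawn from $r_x$.

We add set variables $X$ with atoms $X(x)$. The formula $\exists X.\phi$ denotes the supremum of $\phi$ over all $X\colon\Delta^{\mathcal I}\to[0,1]$. If $V$ is positive in $\phi(x)$, then $\nu V.\phi$ denotes the greatest fixpoint of $V\mapsto\phi$.

**Remark 2.3.** Classical monadic second-order logic defines fixpoints by the Knaster–Tarski theorem. The same works here if the logic has a two-valued pointwise inclusion $\sqsubseteq$, since

$$(\nu V.\phi)(x)=\exists V.\,(V(x)\sqcap(V\sqsubseteq\phi)).$$

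So a monadic second-order logic that contains the μ-calculus through the usual translation also contains all formulae $\nu V.\exists X.\vartheta$.

## 3 Behavioural Distance and Invariance

**Definition 3.1.** For $e\colon\Delta^{\mathcal I}\times\Delta^{\mathcal I}\to[0,1]$, let $e^\downarrow(r_a,r_b)$ be the infimum of the expectation of $e$ over all couplings of $r_a$ and $r_b$. This value is taken to be $0$ if both states are blocking, and $1$ if exactly one is. Put

$$W(e)(a,b)=\max\Big(\max_A|A(a)-A(b)|,\ e^\downarrow(r_a,r_b)\Big).$$

The *depth-$n$ distance* is $d_n=W^n(0)$, and the *behavioural distance* $d$ is the least fixpoint of $W$. States of different models are compared in their disjoint union.

A $[0,1]$-valued property $Q$ of states is *invariant* if $|Q(a)-Q(b)|\le d(a,b)$ for all states $a,b$ of all models. It is *depth-$n$ invariant* if the same holds for $d_n$.

The distance $d$ is the game distance of Wild et al. (see the appendix), so this is their notion of bisimulation invariance. Clearly $d_n\le d_{n+1}\le d$, and bounded morphisms move states by distance $0$.

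**Lemma 3.2.** *On any model, the $d$-non-expansive functions into $[0,1]$ include the constants and atomic concepts. They are closed under Zadeh connectives, convex combinations, arbitrary suprema and infima, and $\mathsf P$. The same holds for $d_n$ with $n\ge1$, except that $\mathsf P$ raises $n$ by one.*

We use the following known result in Sections 7 and 8.

**Theorem 3.3** (Wild et al. [2019], Theorem 4.3 with Lemmas 4.5 and 4.6). *Each $d_n$ is a pseudometric. Every depth-$n$ invariant property is a limit of $\mathcal{ALC}(\mathsf P)$-concepts of rank at most $n$, uniformly over all models.*

Our main theorem, proved in Section 6, reads as follows.

**Theorem 3.4 (Failure of expressive completeness).** *There is a first-order formula $\vartheta(x)$, with one atomic concept and set variables $V,X$, such that $\Phi=\nu V.\exists X.\vartheta$ has the following properties.*

1. *$\Phi$ is invariant over all models.*
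2. *For every closed formula $C$ of any probabilistic μ-calculus and every $\epsilon>0$, there are states $a^+,a^-$ of finite Markov chains with*
$$C(a^+)=C(a^-),\qquad \Phi(a^+)\ge\tfrac12-\epsilon,\qquad\Phi(a^-)\le\tfrac14+\epsilon .$$
3. *On trees, $\Phi=\exists X.\nu V.\vartheta$.*

*In particular, $\sup|\Phi-C|\ge\frac18$ for every such $C$, both over finite Markov chains and over trees.*

It also follows that no probabilistic μ-calculus defines the two-valued property $\Phi>3/8$.

## 4 An Invariant Second-Order Formula

We use the conditional

$$(C\,?\,D:E)\;=\;\big((C\ominus\tfrac12)\sqcap D\big)\sqcup\big((\neg C\ominus\tfrac12)\sqcap E\big).$$

Its value is $\min(C-\frac12,D)$ where $C\ge\frac12$, and $\min(\frac12-C,E)$ where $C\le\frac12$. For $p\in[0,1]$ and a fuzzy set $V$, put

$$\alpha_p=\mathsf P\big(A\,?\,(V\sqcap p):V\big),\qquad \beta_p=(A\sqcup\mathsf PV)\sqcap(\neg p\ominus\tfrac12).$$

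Both take values in $[0,\frac12]$. For a fuzzy set $X$, write $\alpha_X(y)=\alpha_{X(y)}(y)$ and $\beta_X(y)=\beta_{X(y)}(y)$. These are first-order formulae:

$$\begin{aligned}
\alpha_X(y)&=y\mathsf P\lceil w:A(w)\,?\,(V(w)\sqcap X(y)):V(w)\rceil,\\
\beta_X(y)&=\big(A(y)\sqcup y\mathsf P\lceil w:V(w)\rceil\big)\sqcap(\neg X(y)\ominus\tfrac12).
\end{aligned}$$

**Definition 4.1.** We put

$$\vartheta(x)=x\mathsf P\lceil z:z\mathsf P\lceil y:\alpha_X(y)\rceil\rceil\ \sqcap\ x\mathsf P\lceil z:z\mathsf P\lceil y:\beta_X(y)\rceil\rceil .$$

We write $K(V)=\sup_X\min(\mathsf{PP}\alpha_X,\mathsf{PP}\beta_X)$ for the operator defined by $\exists X.\vartheta$. It is monotone, and $\Phi$ is its greatest fixpoint.

Informally, an $A$-successor of $y$ is an accident, and $X(y)$ is the amount of insurance bought at $y$. The first conjunct pays for uninsured accidents. The second pays for insurance, and receives a budget where $A(y)$ holds.

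Neither $\alpha_p$ nor $\beta_p$ changes when $p$ is replaced by $\min(p,\frac12)$. We may therefore restrict $X$ to values in $[0,\frac12]$.

**Lemma 4.2 (Duality).** *On every model,*

$$K(V)=\inf_{\lambda\in[0,1]}\ \mathsf{PP}\Big(\sup_{p\in[0,1/2]}\big(\lambda\alpha_p+(1-\lambda)\beta_p\big)\Big).$$

*Proof.* Fix a state $x$. The values $X(y)$ can be chosen independently, so the right-hand side at $x$ equals

$$\inf_\lambda\sup_X\big(\lambda\,\mathsf{PP}\alpha_X(x)+(1-\lambda)\,\mathsf{PP}\beta_X(x)\big).$$

This is clearly at least $K(V)(x)$.

For the converse, note that $\alpha_p(y)$ and $\beta_p(y)$ are concave in $p\in[0,\frac12]$. Indeed, at each successor of $y$, the conditional in $\alpha_p$ is either a constant or the minimum of a constant and $p$. Likewise, $\beta_p(y)$ is the minimum of a constant and $\frac12-p$. Hence

$$S=\{(s,t)\in\mathbb R^2\mid s\le\mathsf{PP}\alpha_X(x)\text{ and }t\le\mathsf{PP}\beta_X(x)\text{ for some }X\}$$

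is convex and downward closed.

Let $\kappa>K(V)(x)$. Then $(\kappa,\kappa)\notin S$, so a nonzero linear functional weakly separates this point from $S$. Its coefficients are nonnegative because $S$ is downward closed. After normalizing, we obtain $\lambda\in[0,1]$ with $\lambda s+(1-\lambda)t\le\kappa$ on $S$. So the right-hand side is at most $\kappa$. ∎

**Lemma 4.3.** *The formula $\Phi$ is invariant. Each iterate $K^N(1)$ is depth-$(3N+1)$ invariant.*

*Proof.* By Lemmas 3.2 and 4.2, $K$ preserves $d$-non-expansiveness. For $n\ge1$, it also takes $d_n$-non-expansive functions to $d_{n+3}$-non-expansive ones. Since $\Phi$ arises from $1$ by transfinite iteration of $K$, with infima at limits, both claims hold within each model.

The value $K(V)(x)$ depends only on states reachable from $x$. So the iteration commutes with restriction to successor-closed sets, and states of different models can be compared in their disjoint union. ∎

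**Lemma 4.4.** *On trees, $\Phi=\exists X.\nu V.\vartheta$.*

*Proof.* For each fixed $X$, the operator $V\mapsto\vartheta$ lies below $K$. This gives $\nu V.\vartheta\le\Phi$.

Conversely, put $V=\Phi$. For each $x$, the value $\vartheta(x)$ depends only on the restriction of $X$ to the countably many two-step successors of $x$. It is continuous in this restriction for the product topology, being the minimum of two uniformly convergent series. By compactness, the supremum over $X$ is attained.

In a tree, distinct states have disjoint sets of two-step successors, so the optimal choices combine into a single $X$. For this $X$ we have $\vartheta=K(\Phi)=\Phi$, whence $\Phi\le\nu V.\vartheta$. ∎

**Remark 4.5.** On a tree, let $Y(w)$ be the value of $X$ at the predecessor of $w$. Then $\nu V.\vartheta$ is the $\mu\mathcal{ALC}(\mathsf P)$-concept

$$\nu V.\ \mathsf{PPP}\big(A\,?\,(V\sqcap Y):V\big)\ \sqcap\ \mathsf{PP}\big((A\sqcup\mathsf PV)\sqcap(\neg X\ominus\tfrac12)\big).$$

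So $\Phi$ is definable in every logic on trees that extends $\mu\mathcal{ALC}(\mathsf P)$, can refer to predecessors, and is closed under substitution and set quantification.

## 5 Indistinguishable Chains

Fix a closed formula $C$ of a probabilistic μ-calculus, with each variable bound only once. In a given model, interpret each variable by the value of its binding formula, proceeding from the outside in. Call this valuation $*$. It gives every subformula $D$ a value $D^*$.

Let $\sigma(a)$ be the vector of all values $D^*(a)$. Let $\tau(a)\in[0,1]^k$ be its restriction to the $k$ subformulae that begin with a modality. By definition, $\tau(a)$ is determined by the image of $r_a$ under $\sigma$.

**Lemma 5.1.** *There is a function, depending only on $C$, that computes $\sigma(a)$ from $\tau(a)$ and the atomic values at $a$, for every state $a$ that does not lie on a cycle.*

*Proof.* Let $B$ be the set of states reachable from $a$ in one or more steps, so that $a\notin B$. By Lemma 2.2, we may restrict to the model $B\cup\{a\}$. Call a valuation $\xi$ *admissible* if it agrees with $*$ on $B$. Again by Lemma 2.2, we then have $D^\xi=D^*$ on $B$ for every subformula $D$.

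We show by induction on $D$ that, for admissible $\xi$, the value $D^\xi(a)$ is a fixed function of the following data: the atomic values at $a$, the vector $\tau(a)$, and the values $\xi(Z)(a)$ of the free variables of $D$.

Atoms, variables and connectives are immediate. If $D$ begins with a modality, then $D^\xi(a)=D^*(a)$ is an entry of $\tau(a)$, because all successors of $a$ lie in $B$.

Let $D=\mu Z.E$. Let $\xi_t$ be $\xi$ with the value of $Z$ at $a$ reset to $t$; this valuation is admissible. On $B$, the functions $\xi_t(Z)$, $E^{\xi_t}$ and $D^\xi$ all equal $D^*$. So $\xi_t(Z)$ is a prefixpoint exactly when $E^{\xi_t}(a)\le t$, and the least prefixpoint $D^\xi$ is one of the functions $\xi_t(Z)$. Therefore

$$D^\xi(a)=\min\{t\mid E^{\xi_t}(a)\le t\},$$

and the inductive hypothesis for $E$ applies. Greatest fixpoints are dual.

Applying the claim from the outside in determines $Z^*(a)$ for every variable $Z$, and then all of $\sigma(a)$. ∎

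Our chains are built backwards in time. Put $n=k+1$ and $\eta_0=0$, and fix $\eta_1,\dots,\eta_n\in(0,1)$.

**Definition 5.2.** A *stage* is a finite Markov chain with two distinguished states $h_0,h_1$ that have the same successor distribution and satisfy $A(h_i)=i$. The *initial stage* has three states $o,h_0,h_1$, all of which move to $o$, with $A(o)=0$.

Let $c\in(0,1)$, and let $m=(m_1,\dots,m_n)$ be a positive vector such that $m_0:=1-\sum_{t\ge1}m_t>0$. The *$(m,c)$-extension* of a stage adds the following states, of which $h_0',h_1'$ become the distinguished ones.

| State | Value of $A$ | Successors |
|---|---|---|
| $y_t$ ($0\le t\le n$) | $0$ | $h_1$ with probability $\eta_t$, otherwise $h_0$ |
| $g$ | $1$ | $h_0$ |
| $z$ | $0$ | $y_t$ with probability $m_t$ |
| $z'$ | $0$ | $g$ |
| $h_i'$ ($i=0,1$) | $i$ | $z'$ with probability $c$, otherwise $z$ |

Two stages are *$C$-equivalent* if they agree on $\sigma(h_0)$ and on $\sigma(h_1)$. Any atomic concepts other than $A$ are set to $0$.

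No new state lies on a cycle, and by Lemma 2.2 an extension leaves $\sigma$ unchanged on the old states.

**Lemma 5.3 (Collision).** *Let $\prod_{t=1}^n[l_t,u_t]$, with $l_t<u_t$, be a box of vectors $m$ as above. Let $\mathcal S^+$ and $\mathcal S^-$ be $C$-equivalent stages. Then the box contains vectors $m^+,m^-$ such that*

- *$m_j^+=l_j$ and $m^-_j=u_j$ for some index $j$, and*
- *for every $c$, the $(m^+,c)$-extension of $\mathcal S^+$ and the $(m^-,c)$-extension of $\mathcal S^-$ are $C$-equivalent.*

*Proof.* By Lemma 5.1, applied successively, the vectors $\sigma(y_t)$, $\sigma(g)$ and $\sigma(z')$ are the same on both sides and do not depend on $m$ or $c$. Hence $\tau(z)$ is given on both sides by the same function $f(m)\in[0,1]^k$. This function is continuous because the modalities are.

Radial projection from the centre identifies the boundary of the box with the sphere $S^k$. It turns reflection in the centre into the antipodal map. The Borsuk–Ulam theorem states that every continuous map $S^k\to\mathbb R^k$ identifies a pair of antipodal points [Matoušek, 2003]. So $f$ agrees on two opposite boundary points.

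In some coordinate $j$, these points lie at opposite ends of $[l_j,u_j]$. Name them $m^+$ and $m^-$ accordingly. By Lemma 5.1, the two extensions agree on $\sigma(z)$, and hence also on $\sigma(h_0')$ and $\sigma(h_1')$. ∎

The point is that $c$ can still be chosen once $j$ is known.

## 6 Proof of the Main Result

The *value* of a stage is $v=\Phi(h_0)=\Phi(h_1)\in[0,\frac12]$. The two numbers agree because $K(V)(x)$ depends on $x$ only through $r_x$. At the absorbing state we have $K(V)(o)=\min(V(o),\frac12)$. So $\Phi(o)=\frac12$, and the initial stage has value $\frac12$.

Consider an extension of a stage of value $v$, and write $s_+=\max(s,0)$. For $V=\Phi$ and $p\in[0,\frac12]$, we have

$$\begin{aligned}
\alpha_p(y_t)&=v-\eta_t(v-p)_+, & \alpha_p(g)&=v,\\
\beta_p(y_t)&=v-(v+p-\tfrac12)_+, & \beta_p(g)&=\tfrac12-p .
\end{aligned}$$

The choice $X(g)=0$ is therefore optimal. With $p_t=X(y_t)$, the two conjuncts of $\vartheta(h_i')$ become

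$$\begin{aligned}
G_\alpha(v,\bar p)&=v-(1-c)\sum_{t=0}^n m_t\eta_t\,(v-p_t)_+,\\
G_\beta(v,\bar p)&=v+c\,(\tfrac12-v)-(1-c)\sum_{t=0}^n m_t\,(v+p_t-\tfrac12)_+ .
\end{aligned}$$

Both are nondecreasing in $v$, being averages of nondecreasing functions. The value of the extension is

$$F(v)=\sup_{\bar p\in[0,1/2]^{n+1}}\min\big(G_\alpha(v,\bar p),G_\beta(v,\bar p)\big),$$

and $F(v)\le v$ because $G_\alpha(v,\bar p)\le v$.

Now fix $0<\epsilon<\frac14$. For $1\le t\le n$, put

$$R=5/\epsilon^2,\qquad M_t=R^{2t-2n-1},\qquad\eta_t=R^{-3t},\qquad e_t=M_t\eta_t .$$

Thus the masses $M_t$ grow by a factor of $R^2$ at each step, while the expected losses $e_t$ shrink by a factor of $R$. We use the box $\prod_t[M_t/R,\,M_t]$, on which $\sum_{t\ge1}m_t\le2/R<1$.

Let $\bar p^{\,j}$ be the vector with $p_t=\frac12$ for $1\le t<j$, and $p_t=0$ otherwise.

**Lemma 6.1 (Drift).** *Let $m$ lie in the box, let $1\le j\le n$, and let $c=M_j/R$.*

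1. *If $m_j=M_j/R$ and $0\le v\le\frac12-\frac1R$, then $G_\alpha(v,\bar p^{\,j})$ and $G_\beta(v,\bar p^{\,j})$ are both at least $v-2e_j/R$.*
2. *If $m_j=M_j$ and $\frac14+\epsilon\le v\le\frac12$, then $F(v)\le v-\epsilon e_j/2$.*

*Proof.* For the first claim, summing geometric series gives

$$\sum_{t\ge j}m_t\eta_t\le 3e_j/R,\qquad\sum_{1\le t<j}m_t\le2M_j/R^2=2c/R .$$

Since $v\le\frac12$, it follows that

$$G_\alpha(v,\bar p^{\,j})\ge v-2e_j/R,\qquad G_\beta(v,\bar p^{\,j})\ge v+c\,(\tfrac12-v-\tfrac1R)\ge v .$$

For the second claim, take any $\bar p$, and note that $c\le\frac14$ and $1/R\le\epsilon$. If $p_j\le\frac14$, then $v-p_j\ge\epsilon$, so

$$G_\alpha(v,\bar p)\le v-\tfrac34\epsilon e_j .$$

If $p_j>\frac14$, then $v+p_j-\frac12\ge\epsilon$, so

$$G_\beta(v,\bar p)\le v+\frac{M_j}{4R}-\frac34\epsilon M_j\le v-\frac{\epsilon M_j}{2}\le v-\frac{\epsilon e_j}{2}.$$

In both cases, the minimum is at most $v-\epsilon e_j/2$. ∎

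*Proof of Theorem 3.4.* Items 1 and 3 are Lemmas 4.3 and 4.4.

For item 2, start from two copies of the initial stage and extend them repeatedly. In round $i$, Lemma 5.3 supplies vectors $m^+,m^-$ and an index $j_i$. Extend the two sides by these vectors, with $c=M_{j_i}/R$. The two stages remain $C$-equivalent throughout.

Put $s_i=e_{j_1}+\dots+e_{j_i}$, and stop at the first $N$ with $s_N\ge1/\epsilon$. Such an $N$ exists because every summand is at least $e_n>0$. Moreover, $s_N\le2/\epsilon$. Let $a^+$ and $a^-$ be the final states $h_0$ of the two sides. Then $C(a^+)=C(a^-)$.

On the negative side, the values of the stages never increase. If the last value were at least $\frac14+\epsilon$, then Lemma 6.1(2) would apply in every round. The last value would then be at most $\frac12-\epsilon s_N/2\le0$, a contradiction. So $\Phi(a^-)\le\frac14+\epsilon$.

On the positive side, define

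$$w_0=\tfrac12,\qquad w_i=\min\big(G_\alpha(w_{i-1},\bar p^{\,j_i}),\,G_\beta(w_{i-1},\bar p^{\,j_i})\big),$$

using the parameters of round $i$. By monotonicity, the value of the $i$-th stage is at least $w_i$. The numbers $\ell_i=\frac12-\frac1R-\frac{2s_i}R$ lie in $[0,\frac12-\frac1R]$. So Lemma 6.1(1) and monotonicity give $w_i\ge\ell_i$ by induction. Hence

$$\Phi(a^+)\ge w_N\ge\tfrac12-\frac5{\epsilon R}=\tfrac12-\epsilon. \tag{1}$$

Finally, $|\Phi-C|\ge\frac18-\epsilon$ holds at one of $a^+,a^-$, and $\epsilon$ was arbitrary. By Lemma 2.2 and the invariance of $\Phi$, the same holds in the unravellings of the two chains. ∎

## 7 Uniform Interpolation

Uniform interpolation, known in description logic as forgetting, asks for the strongest consequence of a concept that avoids a given atom. We refute a weak version, which allows an error and tests only against fixpoint-free consequences.

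**Definition 7.1.** Let $E$ be a concept over the atomic concepts $A$ and $X$. An $X$-free formula $U$ is a *$\delta$-uniform interpolant* of $E$ if

- $E\le U+\delta$, and
- $U\le D+\delta$ for every $X$-free $\mathcal{ALC}(\mathsf P)$-concept $D$ with $E\le D$.

All inequalities are required at all states of all models.

**Theorem 7.2.** *The $\mu\mathcal{ALC}(\mathsf P)$-concept*

$$E=\nu V.\ \mathsf{PP}(X\,?\,\alpha_{1/2}:\alpha_0)\ \sqcap\ \mathsf{PP}(X\,?\,\beta_{1/2}:\beta_0)$$

*has no $\delta$-uniform interpolant with $\delta<\frac18$ in any probabilistic μ-calculus.*

*Proof.* First, $E\le\Phi$ for every interpretation of $X$. Indeed, put $X'=\frac12$ where $X>\frac12$, and $X'=0$ elsewhere. The body of $E$ is then at most $\min(\mathsf{PP}\alpha_{X'},\mathsf{PP}\beta_{X'})\le K(V)$.

Let $U$ be a $\delta$-uniform interpolant. Carry out the construction of Section 6 for $C=U$ and a small rational $\epsilon$.

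On the positive side, set $X=1$ at the states $y_t$ with $1\le t<j_i$ added in round $i$, for every $i$. Set $X=0$ elsewhere. Each conditional on $X$ then equals its selected branch, so $E(a^+)=w_N$. By (1),

$$U(a^+)\ge\tfrac12-\epsilon-\delta .$$

On the negative side, $K^L(1)(a^-)=\Phi(a^-)$ for large $L$. This holds because the iteration is stable at $o$ after one step and the chain has no other cycles. By Lemma 4.3 and Theorem 3.3, some $X$-free $\mathcal{ALC}(\mathsf P)$-concept $D_0$ is uniformly within $\epsilon/2$ of $K^L(1)$. The concept $D=\neg(\neg D_0\ominus\frac\epsilon2)$ then satisfies

$$E\le\Phi\le K^L(1)\le D\le K^L(1)+\epsilon .$$

Therefore $U(a^-)\le\frac14+2\epsilon+\delta$.

Since $U(a^+)=U(a^-)$, we obtain $2\delta\ge\frac14-3\epsilon$. Letting $\epsilon\to0$ gives $\delta\ge\frac18$. ∎

## 8 Second-Order Logic Without Recursion

Let $\mathsf{SO}(\mathsf P)$ extend $\mathsf{FO}(\mathsf P)$ by quantifiers over relations of any arity. Each quantifier may range over fuzzy relations or over two-valued ones. There are no fixpoints and no inclusion atoms.

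**Theorem 8.1.** *Let $\phi(x)$ be an invariant $\mathsf{SO}(\mathsf P)$-formula in which $\mathsf P$ is nested to depth $k$.*

1. *The formula $\phi$ is a uniform limit of $\mathcal{ALC}(\mathsf P)$-concepts.*
2. *If all its relation quantifiers are two-valued, then concepts of rank at most $k+1$ suffice.*

*Both statements remain true when invariance and approximation are restricted to finite models.*

*Proof.* All constructions below preserve finiteness, so we treat both versions together.

*Item 1.* We introduce discounting into the model. Let $\bot$ denote a blocking state at which all atoms are $0$. Adding $\bot$ to a model $\mathcal I$ does not change $\phi$, by invariance. Obtain $\mathcal I^\delta$ by then replacing each nonzero $r_a$ with the distribution that follows $r_a$ with probability $1-\delta$ and moves to $\bot$ otherwise.

This replacement changes $\phi$ by at most $k\delta$. Indeed, connectives and quantifiers do not increase a uniform error, and each nested $\mathsf P$ adds at most $\delta$.

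For states $a$ of $\mathcal I$ and $b$ of $\mathcal J$, let $d^\delta(a,b)$ be their distance in $\mathcal I^\delta$ and $\mathcal J^\delta$. We claim that

$$d^\delta(a,b)\le d_n(a,b)+(1-\delta)^n .$$

This is trivial for $n=0$. In the inductive step, the cases with a blocking state are immediate. Otherwise, mix any coupling of $r_a,r_b$, with weight $1-\delta$, with the point mass at $(\bot,\bot)$, and apply the inductive hypothesis.

Invariance now yields $|\phi(a)-\phi(b)|\le d_n(a,b)+(1-\delta)^n+2k\delta$. So for every $\epsilon>0$ and all sufficiently large $n$,

$$|\phi(a)-\phi(b)|\le d_n(a,b)+\epsilon\quad\text{for all }a,b. \tag{2}$$

The property $a\mapsto\min\big(1,\inf_b(\phi(b)+d_n(a,b))\big)$, with $b$ ranging over states of the models under consideration, is depth-$n$ invariant. By (2), it is within $\epsilon$ of $\phi$. Theorem 3.3 completes the proof of item 1.

*Item 2.* Call a finite rooted tree *uniform* if there are integers $N>Q\ge1$ such that

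- every inner state has $N$ children, each of probability $1/N$, and all leaves are blocking;
- all atomic values and all constants of $\phi$ are multiples of $1/Q$.

We identify such a tree with its root. By induction on subformulae, the value of $\phi$ on a uniform tree is a multiple of $1/(QN^k)$.

Replace one subtree rooted at depth $k+1$ by $\bot$. The tree stays uniform. Coupling corresponding children shows that its root moves by distance at most $N^{-(k+1)}<1/(QN^k)$. So $\phi$ does not change at all. Repeating this step gives $\phi(T)=\phi(T_\bot)$, where $T_\bot$ has all these subtrees replaced.

An induction on height gives $d(T_\bot,T'_\bot)\le d_{k+1}(T,T')$. For uniform trees $T,T'$, we thus have

$$|\phi(T)-\phi(T')|\le d_{k+1}(T,T'). \tag{3}$$

Every state is within $\epsilon$ of a uniform tree with respect to $d_n$. To see this, first approximate it by a finite tree with rational data. This is done by induction on $n$: round the atomic values, approximate the successor distribution in total variation by a finitely supported rational one, and apply the inductive hypothesis to its support. Then choose $Q$ and $N$ as suitable common denominators, and split each child of probability $i/N$ into $i$ copies.

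Combining this with (2) for some $n\ge k+1$ and with (3), we get $|\phi(a)-\phi(b)|\le d_{k+1}(a,b)+6\epsilon$. As $\epsilon$ was arbitrary, (2) holds with $n=k+1$ and $\epsilon=0$. We conclude as in item 1. ∎

In particular, $\mathsf{SO}(\mathsf P)$ cannot define the reachability probability $\mu Z.\,A\sqcup\mathsf PZ$. This property is invariant by Lemma 3.2. But no concept of rank $n$ distinguishes two paths that differ only at depth $n+1$, so it is not a uniform limit of concepts.

## 9 Conclusions

The probabilistic van Benthem theorem extends to full second-order logic, but it does not survive recursion. Once fixpoints and a set quantifier can be nested, there are invariant properties that no probabilistic μ-calculus approximates. The cause is that a μ-calculus formula passes only finitely many numbers across a transition. For the same reason, no such calculus extending $\mu\mathcal{ALC}(\mathsf P)$ admits forgetting.

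Our results leave two possibilities for a positive theorem. One is to leave the class of calculi in Definition 2.1, for instance by giving fixpoint variables real parameters such as the multiplier $\lambda$ of Lemma 4.2. The other is to use a second-order logic that contains $\mu\mathcal{ALC}(\mathsf P)$ but is not closed under fixpoints, and to require invariance over all models rather than over trees. We do not know whether either route succeeds. Craig interpolation for $\mu\mathcal{ALC}(\mathsf P)$ is also not settled here.

## References

- J. van Benthem. *Modal Correspondence Theory*. PhD thesis, University of Amsterdam, 1976.
- P. Castro, C. Kilmurray, N. Piterman. Tractable probabilistic μ-calculus that expresses probabilistic temporal logics. *STACS*, 2015.
- G. Corso, L. Cavalleri, D. Beaini, P. Liò, P. Veličković. Principal neighbourhood aggregation for graph nets. *NeurIPS*, 2020.
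- G. D'Agostino, M. Hollenberg. Logical questions concerning the μ-calculus: interpolation, Lyndon and Łoś–Tarski. *J. Symb. Log.* 65, 2000.
- S. Enqvist, F. Seifan, Y. Venema. An expressive completeness theorem for coalgebraic modal μ-calculi. *Log. Methods Comput. Sci.* 13(2), 2017.
- K. Etessami, M. Kwiatkowska, M. Vardi, M. Yannakakis. Multi-objective model checking of Markov decision processes. *Log. Methods Comput. Sci.* 4(4), 2008.
- R. Freivalds. Probabilistic two-way machines. *MFCS*, 1981.
- S. Gebhart, L. Schröder, P. Wild. Non-expansive fuzzy modal logic has uniform interpolation. arXiv:2610.32335, 2026.
- M. Huth, M. Kwiatkowska. Quantitative analysis and model checking. *LICS*, 1997.
- D. Janin, I. Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. *CONCUR*, 1996.
- J. Matoušek. *Using the Borsuk–Ulam Theorem*. Springer, 2003.
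- A. McIver, C. Morgan. Results on the quantitative μ-calculus qMμ. *ACM Trans. Comput. Log.* 8(1), 2007.
- M. Mio. Probabilistic modal μ-calculus with independent product. *Log. Methods Comput. Sci.* 8(4), 2012.
- M. Mio, A. Simpson. Łukasiewicz μ-calculus. *FICS*, 2013. arXiv:1309.0896.
- E. Wagstaff, F. Fuchs, M. Engelcke, M. Osborne, I. Posner. Universal approximation of functions on sets. *J. Mach. Learn. Res.* 23, 2022.
- P. Wild, L. Schröder. A quantified coalgebraic van Benthem theorem. *FoSSaCS*, 2021.
- P. Wild, L. Schröder, D. Pattinson, B. König. A modal characterization theorem for a probabilistic fuzzy description logic. *IJCAI*, 2019. arXiv:1906.00784.

## A Appendix

### A.1 Agreement with the Game Distance

In the game of Wild et al. [2019, Definition 3.6], a configuration is a triple $(a,b,\epsilon)$. Duplicator wins at once if $\epsilon=1$. Otherwise, the atomic values at $a$ and $b$ must differ by at most $\epsilon$. She then wins if both states are blocking, and loses if exactly one is. In the remaining case, she picks a coupling of $r_a,r_b$ and a function $\epsilon'$ whose expectation is at most $\epsilon$. Spoiler continues from $(a',b',\epsilon'(a',b'))$ for a pair $(a',b')$ in the support of the coupling.

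Let $d^G(a,b)$ be the infimum of the values $\epsilon$ for which she wins. A winning first move has $\epsilon'\ge d^G$ on the support, so $W(d^G)\le d^G$. Hence $d\le d^G$.

Conversely, suppose that $d(a,b)<\epsilon<1$ and that both states are non-blocking. She picks a coupling under which $d$ has expectation $\epsilon-\gamma$ for some $\gamma>0$, and plays $\epsilon'=\min(1,d+\gamma)$. This maintains the condition that $\epsilon>d(a,b)$ or $\epsilon=1$, under which she never loses. Hence $d^G\le d$.

### A.2 Omitted Proofs

**Proof of Lemma 2.2.** Let $f$ be a bounded morphism. We show $C^{\xi\circ f}=C^\xi\circ f$ by induction on $C$. Atoms, variables and connectives are immediate. For a modality, the inductive hypothesis shows that the arguments have the same image distribution at $a$ and at $f(a)$. For a fixpoint, the equation holds for all ordinal approximants by transfinite induction, since composition with $f$ commutes with pointwise suprema and infima. ∎

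**Proof of Lemma 3.2.** Atomic concepts are non-expansive by the definition of $W$. Zadeh connectives, convex combinations, suprema and infima are non-expansive in the supremum norm of their arguments, so they preserve non-expansiveness.

For $\mathsf P$, suppose that $|f(a')-f(b')|\le e(a',b')$ for all $a',b'$. If $a$ and $b$ are non-blocking, then $|\mathsf Pf(a)-\mathsf Pf(b)|$ is at most the expectation of $e$ under every coupling of $r_a$ and $r_b$. It is therefore at most $W(e)(a,b)$. This bound also holds if both states are blocking, since the difference is then $0$, and if exactly one is, since then $W(e)(a,b)=1$. Taking $e=d$ or $e=d_n$ proves the claims. ∎
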